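# Reversed population imbalance in a superfluid of three-component ultracold fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, beyond mean-field theory, the condensate fraction and the spontaneous population imbalance of a weakly attractive U($\nu$) invariant Fermi gas at zero temperature, for $\nu=3$ and any larger odd $\nu$. Mean-field theory predicts an excess of the paired components. We show that in two dimensions this fails even at vanishing coupling: the unpaired component is the majority. For three components the imbalance tends to $-1/2$ times its mean-field value, although the mean-field condensate fraction is asymptotically correct. In three dimensions the mean-field sign survives, and we obtain the first correction. We also treat a harmonic trap and a finite transverse confinement, whose frequency controls the sign of the imbalance.

## I. Introduction

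The condensate fraction of two-component $^6$Li gases has been measured [1] and calculated [2] along the crossover from Bardeen-Cooper-Schrieffer (BCS) pairing to Bose-Einstein condensation. Degenerate gases with three internal states are also available [3], and alkaline-earth atoms offer interactions that do not depend on the internal state [4].

With three components and a U(3) invariant attraction, two components pair and the third keeps its Fermi surface. Pairing then generates a population imbalance [5,6]. Ozawa and Baym [7] followed this effect through the three-dimensional crossover. Salasnich [8] obtained explicit mean-field formulas for the populations and the condensate fraction in three and two dimensions, and later work added unequal chemical potentials [9]. The common picture is that atoms move into the paired components to gain condensation energy.

It is also known that the polarization of the medium changes the weak-coupling gap by a finite factor [10]. This factor was found for $\nu$ components in three dimensions by Heiselberg *et al.* [11], and for two components in two dimensions by Petrov, Baranov and Shlyapnikov [12]. Martikainen *et al.* [13] studied the effect of these induced interactions on the transition temperature of a three-component gas. To our knowledge, their effect on the spontaneous imbalance has not been determined.

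In this paper we show that in two dimensions they enter the imbalance at leading order and reverse its sign. The imbalance is a derivative of the condensation energy, and the usual Fermi-surface approximation gives a cusp exactly where this derivative is needed. We resolve the cusp by keeping the gap finite. The method is a diagrammatic expansion: the first two orders are calculated explicitly and the higher ones are estimated by power counting. We consider the uniform paired phase at weak coupling. At strong coupling trimers must be included [14].

## II. The model

We set $\hbar=m=1$ and take $\nu=2s+1$ components in $d$ dimensions, with Hamiltonian density

$$
\hat{\mathcal H}=-\frac12\sum_\alpha\hat\psi^\dagger_\alpha\nabla^2\hat\psi_\alpha+g\sum_{\alpha<\beta}\hat\psi^\dagger_\alpha\hat\psi^\dagger_\beta\hat\psi_\beta\hat\psi_\alpha ,\qquad g<0 . \tag{1}
$$

The model of Refs. [7,8] is $s=1$. A U($\nu$) rotation brings any antisymmetric pairing matrix to $s$ blocks of two components, leaving one component unpaired. To the order needed below the blocks contribute additively to the condensation energy, so they share the same gap $\Delta$. Each paired component has density $n_R$ (red), the unpaired one has density $n_B$ (blue), and $n=2sn_R+n_B$. We first find the energy at fixed $n_R$ and $n_B$, and then equate the chemical potentials.

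Let $k_\alpha$ be the Fermi wave number corresponding to $n_\alpha$. We write $\mu_\alpha=k_\alpha^2/2$ and denote the density of states by $D_\alpha=dn_\alpha/d\mu_\alpha$. For the balanced gas these quantities are $k_F$, $\epsilon_F$ and $D$. The bare coupling is $\lambda_0=-gD_R$. It differs by $O(\lambda^2)$ from the physical coupling $\lambda$ defined in the next sections. The momentum cutoff $K$ is held at a large multiple of $k_F$ as $\lambda\to0$, and it drops out of the results.

The BCS propagators at imaginary time $\tau>0$ are

$$
\{p,\,h,\,f\}(r,\tau)=\int\frac{d^dk}{(2\pi)^d}\,\{u_k^2,\,v_k^2,\,u_kv_k\}\,e^{i\mathbf k\cdot\mathbf r-E_k\tau}. \tag{2}
$$

Here $E_k=(\xi_k^2+\Delta^2)^{1/2}$, $v_k^2=1-u_k^2=(1-\xi_k/E_k)/2$, and $\xi_k=k^2/2-\tilde\mu$, with $\tilde\mu\simeq\mu_R$ fixed by $n_R$. The blue propagators $p_B,h_B$ have $\Delta=0$ and $\tilde\mu=\mu_B$. We define the large logarithm $\ell$ by

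$$
f_0\equiv f(0,0)=D_R\Delta\,\ell ,\qquad \partial\ell/\partial\ln\Delta=-1 . \tag{3}
$$

The gap equation will give $\lambda\ell\simeq1$, so powers of $\ell$ must be counted together with powers of $\lambda$.

The energy density is the stationary value of the Luttinger-Ward functional [15]. On the propagators (2) it reads $\mathcal E=\mathcal E_{\rm kin}+\Phi_1+\Phi_2+\dots$, where $\Phi_j$ is the sum of the skeleton diagrams with $j$ vertices. The true anomalous and normal self-energies differ from their Fermi-surface values by $O(\lambda\Delta)$ and $O(\lambda^2\epsilon_F)$. By stationarity these differences enter only quadratically, and they change the condensation energy by $O(\lambda^2D\Delta^2)$.

At fixed density, pairing raises the kinetic energy by

$$
s\int\frac{d^dk}{(2\pi)^d}\Big(|\xi_k|-\frac{\xi_k^2}{E_k}\Big)=sD_R\Delta^2\Big(\ell-\frac12\Big), \tag{4}
$$

up to higher powers of $\Delta/\epsilon_F$. The first-order term is $\Phi_1=g\sum_{\alpha<\beta}n_\alpha n_\beta+sgf_0^2$.

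For the second order we use Wick's theorem. The interaction inside one block has the correlator $g^2(ph-f^2)^2$. The total density of a block has the correlator $2(ph+f^2)$, and the blue density has the correlator $p_Bh_B$. Therefore

$$
\Phi_2=-g^2\!\int\! d^dr\!\int_0^\infty\!\! d\tau\,\Big[s(ph-f^2)^2+2s(s-1)(ph+f^2)^2+2s(ph+f^2)\,p_Bh_B\Big]. \tag{5}
$$

In units of $D\Delta^2$, the terms with $f^2$ are of order $\lambda^2\ell^2\sim1$ and must be kept. The dependence of $ph$ on $\Delta$ contains only one logarithm and gives $\lambda^2\ell\sim\lambda$. The terms with $f^4$ are of higher order in $\Delta/\epsilon_F$. We define

$$
X(z)=\frac{2}{D_R}\int d^dr\int_0^\infty d\tau\,\Big(\frac f{f_0}\Big)^2p_Bh_B ,\qquad z=\frac{k_B}{k_R}, \tag{6}
$$

which also depends weakly on $\Delta$. The coefficient of $f^2ph$ in the bracket of Eq. (5) is $2s(\nu-4)$. Collecting the terms, we find

$$
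\mathcal E=\mathcal E_N+sD_R\Delta^2\Big[\ell-\frac12-(\lambda_0+c\lambda_0^2)\,\ell^2+O(\lambda)\Big], \tag{7}
$$

where $\mathcal E_N$ is the energy of the normal gas and

$$
c=(\nu-4)X(1)+X(z). \tag{8}
$$

In Sec. V we show that higher orders contribute $O(\lambda)$ both to the bracket in Eq. (7) and to its derivative with respect to $\ln k_B$.

Stationarity in $\Delta$ requires $(\ell-1)[1-(\lambda_0+c\lambda_0^2)\ell]=0$. The gap equation and the condensation energy are thus

$$
\ell=\frac1{\lambda_0}-c+O(\lambda),\qquad \mathcal E_c=-\frac s2D_R\Delta^2 . \tag{9}
$$

The density of condensed pairs, defined as in Ref. [8], is

$$
n_0=s\int\frac{d^dk}{(2\pi)^d}u_k^2v_k^2=\frac{\pi s}{4}D\Delta . \tag{10}
$$

The effective mass and the quasiparticle residue equal $1+O(\lambda^2)$. Hence the expressions for $\mathcal E_c$ and $n_0$ in terms of the true gap have relative errors $O(\lambda^2)$.

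We now equate the chemical potentials $(2s)^{-1}\partial\mathcal E/\partial n_R$ and $\partial\mathcal E/\partial n_B$. With $A_\alpha=\partial\ln|\mathcal E_c|/\partial\ln k_\alpha$ and $dn_\alpha/d\ln k_\alpha\simeq2D\epsilon_F$, this gives

$$
\frac{1+\lambda+O(\lambda^2)}{D}\,(n_R-n_B)=\frac{|\mathcal E_c|}{2D\epsilon_F}\Big(\frac{A_R}{2s}-A_B\Big). \tag{11}
$$

The left side comes from $\mathcal E_N$, and its term in $\lambda$ is the Hartree contribution. Equation (7) gives $A_B=2X'(1)+O(\lambda)$. The sum $A=A_R+A_B$ is the logarithmic derivative along the line $k_R=k_B$. We obtain

$$
n_R-n_B=\frac{D\Delta^2}{8\epsilon_F}\,\frac{A-2\nu X'(1)+O(\lambda)}{1+\lambda}. \tag{12}
$$

Mean-field theory omits $X'(1)$. This is allowed only if $A\gg1$.

## III. Condensate fraction and imbalance in three dimensions

Here $D_\alpha=k_\alpha/2\pi^2$ and $\lambda=2k_F|a_F|/\pi$, where $a_F<0$ is the scattering length. As in Refs. [7,8], decay into Efimov states is disregarded. The usual regularization gives

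$$
\frac1{\lambda_0}=\frac{\pi}{2k_R|a_F|}+\frac K{k_R},\qquad \ell=\ln\frac{8\mu_R}{e^2\Delta}+\frac K{k_R}.
$$

For $\Delta\to0$ the ratio $f/f_0$ tends to the average of $e^{i\mathbf k\cdot\mathbf r}$ over the red Fermi surface. Then $D_RX$ is the static blue susceptibility averaged over the momentum transfer $q$ between two points of that surface. This susceptibility is $D_B\mathcal L(q/2k_B)$, with the Lindhard function $\mathcal L(y)=\frac12+\frac{1-y^2}{4y}\ln\left|\frac{1+y}{1-y}\right|$. It follows that

$$
X(z)=2z^3\!\int_0^{1/z}\!y\,\mathcal L(y)\,dy,\qquad X(1)=\frac{1+2\ln2}{3},\qquad X'(1)=3X(1)-1=2\ln2 . \tag{13}
$$

Equations (9) and (10) give

$$
\frac{\Delta}{\epsilon_F}=\frac8{e^2}(4e)^{(\nu-3)/3}e^{-1/\lambda}\,[1+O(\lambda)],\qquad \frac{n_0}{n}=\frac{3\pi(\nu-1)}{16\nu}\frac{\Delta}{\epsilon_F}. \tag{14}
$$

This gap agrees with Ref. [11]. It implies $A=2/\lambda+5+O(\lambda)$, and Eq. (12) becomes

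$$
\frac{n_R-n_B}{n}=\frac{3}{16\nu}\frac{\Delta^2}{\epsilon_F^2}\Big[\frac2\lambda+3-4\nu\ln2+O(\lambda)\Big]. \tag{15}
$$

For three components we can eliminate the gap and write

$$
\frac{n_R-n_B}{n}=\frac4{\pi^2}\Big(\frac{n_0}{n}\Big)^2\Big[\frac{\pi}{k_F|a_F|}+3-12\ln2+O(k_Fa_F)\Big]. \tag{16}
$$

In the mean-field theory of Ref. [8] the constant $3-12\ln2\simeq-5.3$ is replaced by $+5$. The leading term is the same, but the two brackets differ by a factor of two already at $k_F|a_F|=0.2$.

## IV. Condensate fraction and imbalance in two dimensions

Now $D_\alpha=D=1/2\pi$ and $\lambda=2/\ln(\epsilon_F/\epsilon_B)$, where $\epsilon_B$ is the two-body binding energy. We have $1/\lambda_0=\frac12\ln(K^2/\epsilon_B)$ and $\ell=\ln(Kk_R/\Delta)$, so that

$$
\Delta=\sqrt{2\mu_R\epsilon_B}\;e^{c}\,[1+O(\lambda)]. \tag{17}
$$

Thus $A=2+O(\lambda)$. Since the density of states is constant, $A$ is not large, and $X'(1)$ enters Eq. (12) at leading order.

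The static susceptibility is $D[1-\Theta(q-2k_B)(1-4k_B^2/q^2)^{1/2}]$ [16]. We average it over $\theta$, with $q=2k_R\sin(\theta/2)$ and $u=\cos(\theta/2)$. For $\Delta\to0$ at fixed $z$ the result is

$$
X(z)\to1-\frac2\pi\,\Theta(1-z)\int_0^{\sqrt{1-z^2}}\frac{\sqrt{1-z^2-u^2}}{1-u^2}\,du=\min(z,1). \tag{18}
$$

For $\nu=3$ and $z=0$ we get $c=-1$, the two-component result of Ref. [12]. At $z=1$ we get $c=\nu-3$.

Equation (18) does not determine the imbalance, because its two slopes at $z=1$ give opposite signs in Eq. (12). The equilibrium mismatch $|\mu_B-\mu_R|\sim\Delta^2/\epsilon_F$ is much smaller than $\Delta$. We must therefore differentiate Eq. (6) at $z=1$ before letting $\Delta\to0$.

In the rest of this section the Bessel functions $J_0$ and $Y_0$ have argument $k_Fr$ unless another is shown. From Eq. (2),

$$
\frac{\partial p_B}{\partial\mu_B}=\tau p_B-DJ_0,\qquad \frac{\partial h_B}{\partial\mu_B}=-\tau h_B+DJ_0 .
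$$

This gives the exact expression

$$
X'(1)=2k_F^2\int d^2r\int_0^\infty d\tau\,\Big(\frac f{f_0}\Big)^2J_0\,(p_B-h_B). \tag{19}
$$

Let $v=k_F$ be the Fermi velocity and $R=(r^2+v^2\tau^2)^{1/2}$. For $k_FR\gg1$ we can use $J_0(kr)\simeq{\rm Re}[(J_0+iY_0)e^{i\xi_kr/v}]$ in Eq. (2). The integrals over $\xi_k$ give modified Bessel functions:

$$
f\simeq D\Delta\,K_0\Big(\frac{\Delta R}{v}\Big)J_0,\qquad \left.\begin{matrix}p\\h\end{matrix}\right\}\simeq D\Delta\,K_1\Big(\frac{\Delta R}{v}\Big)\frac{v\tau J_0\mp rY_0}{R}. \tag{20}
$$

Up to $R\sim v/\Delta$ the corrections are smaller by a factor $1/(k_FR)$, and beyond that distance $f$ decays exponentially. The limit $\Delta\to0$ gives $p_B-h_B\simeq-2Dv\,rY_0/R^2$. At large $R$ the integrand of Eq. (19) is therefore proportional to

$$
\frac{dr\,d\tau}{R^2}\,\Big(\frac{K_0}{\ell}\Big)^2\,r^2J_0^3Y_0 .
$$

At large $r$ we have $r^2J_0^3Y_0\propto2\sin2\varphi+\sin4\varphi$, with $\varphi=k_Fr-\pi/4$. This has no constant term. Integration by parts in $r$ then shows that the shell between $R$ and $2R$ contributes $O[\ln(k_FR)/(k_FR)]$, uniformly in $\Delta$. The corrections to Eq. (20) obey the same estimate in absolute value.

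Since $K_0/\ell=1-O[\ln(k_FR)/\ell]$, we may now replace $f/f_0$ by $J_0$ in Eq. (19), with a total error $O(1/\ell)$. The time integral is a principal value,

$$
\int_0^\infty(p_B-h_B)\,d\tau={\rm P}\!\int\frac{d^2k}{(2\pi)^2}\frac{2e^{i\mathbf k\cdot\mathbf r}}{k^2-k_F^2}=-\frac12Y_0 .
$$

Hence $X'(1)=-2\pi I+O(\lambda)$, with $I=\int_0^\infty t\,J_0(t)^3Y_0(t)\,dt$.

This known Bessel moment follows by integrating $t\,[J_0(t)H_0^{(1)}(t)]^2$ around the upper half plane. Because $H_0^{(1)}(-t)=-H_0^{(2)}(t)$ for $t>0$, the real axis gives $4iI$. On the large semicircle the integrand tends to $1/(\pi^2t)$, which gives $i/\pi$. So $I=-1/(4\pi)$ and

$$
X'(1)=\frac12+O(\lambda). \tag{21}
$$

The only other term of Eq. (5) that depends on $k_B$ is $ph\,p_Bh_B$. By Eq. (20), its derivative contains only $J_0^3Y_0$ and $J_0Y_0^3$ at large $R$, and both oscillate with zero mean. Its $\Delta$-dependent part is thus also dominated by short distances, and it is of relative order $\lambda^2\ell\sim\lambda$.

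Inserting $A=2$ and Eq. (21) in Eq. (12), we arrive at our main result:

$$
\boxed{\;\frac{n_R-n_B}{n}=-\frac{\nu-2}{4\nu}\,e^{2(\nu-3)}\,\frac{\epsilon_B}{\epsilon_F},\qquad \frac{n_0}{n}=\frac{\pi(\nu-1)}{8\nu}\,e^{\nu-3}\sqrt{\frac{2\epsilon_B}{\epsilon_F}}\;} \tag{22}
$$

Both formulas have relative corrections $O(\lambda)$ at fixed $\nu$. The unpaired component is the most populated one for every odd $\nu\ge3$. For three components,

$$
\frac{n_R}{n}=\frac13-\frac{\epsilon_B}{36\epsilon_F},\qquad \frac{n_B}{n}=\frac13+\frac{\epsilon_B}{18\epsilon_F},\qquad \frac{n_R-n_B}{n}=-\frac6{\pi^2}\Big(\frac{n_0}{n}\Big)^2 . \tag{23}
$$

The formulas of Ref. [8] give instead $n_B/n=1/3-\epsilon_B/(9\epsilon_F)$, and $+12/\pi^2$ in place of $-6/\pi^2$. Their condensate fraction is asymptotically correct, because $c=0$ for three balanced components. The derivative of $c$ does not vanish, however. Moving atoms into the blue sea strengthens the attraction that it mediates near backscattering, and this gain exceeds the loss from having fewer paired atoms.

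The sign also matters when the three populations $\bar n_\alpha$ are fixed separately. Take a U(3) rotation of the ground state, or a mixture of domains [6], in which component $\alpha$ is unpaired with weight $w_\alpha$. Then $\bar n_\alpha=n/3+(n_B-n_R)(w_\alpha-1/3)$, so that

$$
w_\alpha=\frac13+\frac{8\pi}{\epsilon_B}\Big(\bar n_\alpha-\frac n3\Big) \tag{24}
$$

as long as all $w_\alpha\ge0$. A component in slight excess is preferentially left unpaired, contrary to mean-field theory.

## V. Higher orders

We now estimate the remaining diagrams and their derivative with respect to $\delta=\mu_B-\mu_R$ at $\delta=0$. We use Fermi-surface power counting [17] in real space, in units $k_F=v=1$. Care is needed in two dimensions, where long-distance processes produce nonanalytic terms in the thermodynamics [18].

Consider a skeleton with $j\ge3$ vertices. If all vertices lie within a distance of order one, the dependence on $\delta$ is smooth. The dependence on $\Delta$ comes from two anomalous lines, giving $\Delta^2\ell^2$, or from one normal line, giving $\Delta^2\ell$. The diagram and its derivative are then $O(\lambda^{j-2}D\Delta^2)$, as stated after Eq. (8).

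Otherwise the vertices form $M\ge2$ groups at distances $R\gg1$. At least four lines leave each group of a skeleton, so there are at least $2M$ long lines. Each decays as $R^{-(d+1)/2}$, while the positions of the groups supply $R^{(d+1)(M-1)}$. The shell between $R$ and $2R$ thus contributes at most $R^{-d-1}$ times a function of $\Delta R$ and $\delta R$.

Subtracting the value at $\Delta=0$ and differentiating in $\delta$ gives at most a factor $(\Delta R\ell)^2R$. The shell therefore contributes at most $\lambda^j\ell^2\Delta^2R^{2-d}$, up to powers of $\ln R$. For $d=3$ the sum over shells converges, which also justifies differentiating the limiting form of $X$ in Eq. (13). For $d=2$ we must show that the leading term at large $R$, with exactly four lines per group, is absent.

In Nambu notation a long line is

$$
\mathcal G\propto r^{-1/2}\sum_{\sigma=\pm}e^{i\sigma\varphi}\,\mathcal G_\sigma(\delta),\qquad \mathcal G_\sigma(\delta)=\int d\xi\,d\omega\,\frac{e^{i\sigma\xi r-i\omega\tau}}{i\omega-(\xi-\delta P_B)\hat\tau_3-i\hat\tau_2\hat\Delta}. \tag{25}
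$$

Here $\hat\tau_i$ are Pauli matrices, $P_B$ projects on blue, and $\hat\Delta$ is the real antisymmetric gap matrix. The substitution $\xi\to-\xi$ gives

$$
\hat\tau_2\,\mathcal G_\sigma(\delta)\,\hat\tau_2=\mathcal G_{-\sigma}(-\delta). \tag{26}
$$

Conjugation by $\hat\tau_2$ exchanges particles and holes. At leading order a compact group is a normal-state vertex with four legs on the Fermi circle at zero frequency. By time reversal and U($\nu$) symmetry, it is unchanged when incoming and outgoing legs are exchanged.

Write the integrand of the diagram as $\sum_{\{\sigma\}}e^{i\Psi}T_{\{\sigma\}}(\delta)$, where $\Psi=\sum_l\sigma_l\varphi_l$ is the total phase of the long lines. Equation (26) implies $T_{\{\sigma\}}(-\delta)=T_{\{-\sigma\}}(\delta)$. The part odd in $\delta$ is consequently

$$
i\sum_{\{\sigma\}}\sin\Psi\;T_{\{\sigma\}}(\delta). \tag{27}
$$

If $\Psi$ vanishes identically, so does this term. This is the case for rings of two-line bubbles, which include the Gaussian pair fluctuations and the collective modes. If $\Psi$ does not vanish identically, it varies by an amount of order $R$ with the positions of the groups, and the oscillation costs a power of $R$. The cancellation found in Sec. IV is the simplest example.

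Two special regions remain. The first consists of groups that are distant in time but close in space. This costs phase space, except for two groups joined by four lines. In that case $\partial_\delta$ acting on Eq. (25) supplies $r$ instead of $R$, so the region is again suppressed.

The second consists of groups of intermediate size $1\ll\rho\ll R$. By the same counting, such a group is unsuppressed only if it is a chain of two-line bubbles, with two legs of nearly opposite momenta at each end. Sending these two legs to different neighboring groups requires an alignment that costs a power of $\rho$. Apart from rings, the only possibility left is two chains, with ends $\mathbf x_{1,2}$ and $\mathbf y_{1,2}$, joined crosswise. Their phase is

$$
\Psi=\pm\big(|\mathbf x_1-\mathbf y_1|+|\mathbf x_2-\mathbf y_2|-|\mathbf x_1-\mathbf y_2|-|\mathbf x_2-\mathbf y_1|\big),
$$

which is of order $\rho\rho'/R$ for chain lengths $\rho\le\rho'$. It oscillates when $\rho\gg R^{1/2}$. For smaller $\rho$, exchanging the spatial positions of the ends of the shorter chain reverses $\Psi$ and changes the other factors only by $O(\rho/R)$. The leading part of Eq. (27) then cancels.

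In every case the contribution carries a negative power of $R$. The sum over shells converges, and the short-distance estimate holds for the derivative too.

## VI. Effect of harmonic confinement

We now take $\nu=3$ in two dimensions and add the potential $\omega^2r^2/2$. In the local density approximation, to leading order, $\epsilon_F$ becomes $\mu(r)=\bar\mu-\omega^2r^2/2$. Equation (22) gives

$$
n_B(r)-n_R(r)=\frac{\epsilon_B}{8\pi},\qquad n_0(r)=\frac18\sqrt{2\epsilon_B\,\mu(r)} . \tag{28}
$$

These profiles hold where $\mu(r)\gg\epsilon_B$, which excludes only a thin rim of the cloud. The blue excess is uniform, while mean-field theory gives a uniform deficit twice as large. Integrating over the cloud, with $n(r)\simeq3\mu(r)/2\pi$, we find for the particle numbers

$$
\frac{N_B-N_R}{N}=\frac{\epsilon_B}{6\bar\mu},\qquad \frac{N_0}{N}=\frac\pi9\sqrt{\frac{2\epsilon_B}{\bar\mu}} . \tag{29}
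$$

Next we consider a uniform planar gas held by a transverse harmonic potential of finite frequency $\omega_z$, with eigenfunctions $\phi_n$. We assume $|a_F|\sqrt{\omega_z}\ll1$ and keep $x_\alpha=\mu_\alpha/\omega_z<1$ fixed, so only the lowest level has a Fermi sea. Now $\epsilon_B$ is the binding energy of the confined pair [19].

A collision of two atoms in the lowest level can excite $2j$ quanta. Relative to the elastic process, the squared matrix element summed over the ways of sharing these quanta is $a_j$. It is $b_j$ when a given atom takes them all:

$$
a_j=\frac{\phi_{2j}(0)^2}{\phi_0(0)^2}=\frac1{4^j}\binom{2j}{j},\qquad b_j=\Big(\frac{\int\phi_0^3\phi_{2j}}{\int\phi_0^4}\Big)^2=\frac{a_j}{4^j}.
$$

At second order these excitations add four terms to $c$.

1. Virtual pair excitation gives $a_j\int_0^\infty d\epsilon/(2\epsilon+2j\omega_z-2\mu_R)$. Its value at $\mu_R=0$ is absorbed in $\epsilon_B$, which leaves $-\frac12a_j\ln(1-x_R/j)$.
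2. When one atom stays in the lowest level, the states with $\epsilon<\mu_R$ are blocked. This gives $b_j\ln(1-x_R/j)$.
3. The Hartree potential of the other two components mixes $\phi_{2j}$ into the four orbitals of the red-green vertex. This gives $4b_j(\mu_R+\mu_B)/(2j\omega_z)$.
4. The particle line in the $f^2$ terms of Eq. (5) can lie in level $2j$. This gives $b_j[I_j(k_B)-I_j(k_R)]$, where

$$
I_j(k)=\frac2D\Big\langle\int_{k'<k}\frac{d^2k'}{(2\pi)^2}\,\frac1{2j\omega_z+\mathbf k'\cdot\mathbf q+q^2/2}\Big\rangle_\theta,\qquad q=2k_R\sin\frac\theta2 .
$$

The first two terms are the mean-field confinement corrections studied by Fischer and Parish [20]. The sum of all four is

$$
c_z=\sum_{j\ge1}\Big\{\Big(b_j-\frac{a_j}2\Big)\ln\Big(1-\frac{x_R}j\Big)+\frac{2b_j(x_R+x_B)}j+b_j\big[I_j(k_B)-I_j(k_R)\big]\Big\}. \tag{30}
$$

As a check, the terms in $b_j$ reduce at low density to $3b_jx_B/j$. They must vanish with $x_B$ at this order, because they represent a three-body contact force, which needs three different components.

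By Eq. (11), $n_R-n_B=(D\Delta^2/8\epsilon_F)(A_R-2A_B)$. With $x=\epsilon_F/\omega_z$, Eq. (30) adds $4x(\partial_{x_R}-2\partial_{x_B})c_z$ to the value $A_R-2A_B=-1$ of Sec. IV. We obtain

$$
\frac{n_R-n_B}{n}=\frac{\epsilon_B\,e^{2c_z}}{12\epsilon_F}\,[S(x)+O(\lambda)],\qquad S(x)=-1+4x\sum_{j\ge1}\Big[\frac{a_j/2-b_j}{j-x}-\frac{2b_j}j-3b_jW_j\Big], \tag{31}
$$

where

$$
W_j=\frac{\partial I_j(k_B)}{\partial x_B}=\frac2\pi\int_0^\pi\frac{d\theta}{\sqrt{(2j+y)^2-4xy}},\qquad y=4x\sin^2\frac\theta2 .
$$

For small $x$ we have $W_j\to1/j$. The sums $\sum_ja_j/j=2\ln2$ and $\sum_jb_j/j=2\ln[4/(2+\sqrt3)]$ then give $S\simeq-1-0.56\,x$, so a finite thickness at first enhances the blue excess. For $x\to1$ the term $j=1$ gives $S\simeq1/[2(1-x)]>0$. The imbalance therefore changes sign before the second transverse level is occupied. Summing Eq. (31) places the zero near $x=0.7$.

## VII. Conclusions

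We have obtained the weak-coupling condensate fraction and population imbalance of a U($\nu$) invariant Fermi superfluid with odd $\nu$, including induced interactions. In three dimensions they correct the relation between the two quantities at relative order $k_F|a_F|$. In two dimensions they change its leading term: for three components $(n_R-n_B)/n$ tends to $-\epsilon_B/(12\epsilon_F)$, whereas the mean-field value is $+\epsilon_B/(6\epsilon_F)$. The reversal persists in a harmonic trap, and under transverse confinement up to $\epsilon_F\approx0.7\,\omega_z$.

These results are asymptotic and hold order by order in perturbation theory, like those of Refs. [10–12]. We have not proved convergence of the expansion, and in two dimensions the corrections decrease only as $1/\ln(\epsilon_F/\epsilon_B)$. How far the reversed imbalance extends toward the trimer regime remains open.
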